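\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\Q}{Q_{\mathrm{PPT}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Negativity is not a distance to the set of PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Different kinds of correlations can be compared if each is measured by the same distance to a suitable set of states.
Ganardi, Miller, Paterek and \.Zukowski conjectured that negativity is a measure of this type, namely the partial transpose distance to the states with positive partial transpose (PPT).
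We show that this fails in every bipartite system larger than two qubits, and we determine by how much.
The distance is at most $d$ times the negativity, where $d$ is the smaller local dimension, and this factor is optimal whenever the local dimensions differ.
With unrestricted dimension, negativity $x>0$ is compatible with exactly the distances in $[x,x+1)$.
The reason is that there are states of arbitrarily small negativity which local measurements distinguish almost perfectly from all PPT states.
It follows that no distance contractive under local operations and classical communication reproduces negativity.
For pure states we prove the exact decomposition of total correlation into negativity and classical correlation that the same authors observed numerically.
\end{abstract}

\section{Introduction}

A standard way to put entanglement, discord and total correlation on one scale is to fix a distance between states and vary the set to which it is measured~\cite{Vedral,Modi}.
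The resulting quantities are usually difficult to evaluate.
Negativity~\cite{Zyczkowski,VidalWerner},
\[
 N(\rho)=\tfrac12\big(\|\rho^\Gamma\|_1-1\big),
\]
where $\Gamma$ denotes partial transposition, requires only one diagonalization, but it is not defined as a distance.

To bring the two together, Ganardi, Miller, Paterek and \.Zukowski~\cite{GMPZ} introduced the partial transpose distance and the associated quantifier of entanglement,
\[
 d_T(\rho,\sigma)=\tfrac12\|\rho^\Gamma-\sigma^\Gamma\|_1,
 \qquad
 \Q(\rho)=\min_{\sigma\in\PPT}d_T(\rho,\sigma).
\]
They proved that $\Q\ge N$, with equality for states of positive binegativity, $|\rho^\Gamma|^\Gamma\ge0$.
This class contains all pure states and all two-qubit states~\cite{ADVW,Ishizaka}.
Their main conjecture, supported by millions of random samples, is that $\Q=N$ for every state.
They also bounded the total correlation of a pure state by its negativity plus half of its classical correlation, and their numerics suggested that this bound is always attained.

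We settle both questions.
The main conjecture is false already for a qubit and a qutrit, and the ratio $\Q/N$ can approach the smaller local dimension, which is its upper limit (Theorem~\ref{th:ratio}).
In large dimensions $N$ can be close to $0$ while $\Q$ is close to $1$ (Theorem~\ref{th:test}).
This leads to the exact set of attainable pairs $(N,\Q)$ (Theorem~\ref{th:range}).
The pure-state equality, on the other hand, is true (Theorem~\ref{th:pure}).
Finally, we show that the main conjecture cannot be repaired by replacing $d_T$ with another contractive distance (Theorem~\ref{th:nogo}).

\subsection*{Related works}

Khasin, Kosloff and Steinitz~\cite{Khasin} expressed negativity as a distance for Schmidt-correlated states.
To our knowledge, the results of Ref.~\cite{GMPZ} have remained the strongest on both questions above.
States whose binegativity is not positive have been studied in connection with the exact PPT entanglement cost~\cite{WangWilde,Brinster,Mele}.
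That is a different optimization problem, and Ref.~\cite{GMPZ} reports that the examples of Ref.~\cite{WangWilde} satisfy $\Q=N$ numerically.

The closest precedent for Theorem~\ref{th:test} is the antisymmetric state of Wang and Duan~\cite{WangDuan} and its generalization by Kondra \emph{et al.}~\cite{Kondra}.
Their bounds imply that suitable tensor powers of such states have small negativity and are almost orthogonal to all PPT states.
This separation is in the ordinary trace distance and is invisible to $d_T$.
Indeed, dephasing in the product basis makes those states separable and moves them by exactly their negativity in $d_T$, so they satisfy the conjecture.

We borrow several techniques.
The upper bound in Theorem~\ref{th:ratio} uses the noise that Vidal and Tarrach~\cite{VidalTarrach} found for the robustness of pure states.
The construction behind Theorem~\ref{th:test} is modelled on Kitaev's history states~\cite{Kitaev} and on chained Bell inequalities~\cite{BC}, and the chain is closed by an operator inequality of the type used in Ref.~\cite{WangDuan}.
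The amplification step relies on Piani's observation~\cite{Piani} that separable measurements on part of a PPT state leave the remainder PPT.

\subsection*{Notation}

The local dimensions $d_A,d_B\ge2$ are finite, and $\Gamma$ transposes system $B$ in the computational basis.
We write $\PPT$ for the set of states with $\sigma^\Gamma\ge0$.
A Hermitian operator is decomposed as $X=X_+-X_-$ with $X_\pm\ge0$ and $X_+X_-=0$, so that $N(\rho)=\Tr(\rho^\Gamma)_-$.
We use freely that $\Tr X^\Gamma Y^\Gamma=\Tr XY$ and that $1+2N$ is multiplicative under tensor products.
LOCC stands for local operations and classical communication.

In a \emph{local test}, the two parties use shared randomness to choose local measurements, compare the outcomes, and accept or reject.
We identify the test with the effect $T$ of acceptance.
Both $T$ and $\id-T$ are separable, hence $0\le T^\Gamma\le\id$.

\section{Partial transpose distance to PPT states}

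From Ref.~\cite{GMPZ} we use that $d_T$ is a metric which does not increase under local channels, that $\Q\ge N$, and that $\Q=N$ for pure states and for two qubits.
Our lower bounds on $\Q$ come from the following observation.
If $H$ is Hermitian and its spectrum lies in an interval of length $\ell$, then
\begin{equation}\label{eq:dual}
 \big|\Tr H(\rho^\Gamma-\sigma^\Gamma)\big|\le\ell\,d_T(\rho,\sigma).
\end{equation}
This holds because $\rho^\Gamma-\sigma^\Gamma$ is traceless, so $H$ may be shifted to have operator norm at most $\ell/2$.

\subsection{Relation to negativity in fixed dimension}

\begin{theorem}\label{th:ratio}
Let $d=\min\{d_A,d_B\}$. Every state satisfies
\[
 N(\rho)\le\Q(\rho)\le d\,N(\rho).
\]
If $d_A\ne d_B$, the factor $d$ cannot be lowered.
If $d_A=d_B$, the optimal factor is at least $d-1$.
In particular, $\Q=N$ holds for all states of a system if and only if $d_A=d_B=2$.
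\end{theorem}

\begin{proof}
\emph{Upper bound.}
For a unit vector with Schmidt decomposition $\ket v=\sum_is_i\ket{ii}$, let
$S_v=\proj v+\sum_{i\ne j}s_is_j\proj{ij}$.
Then $S_v\ge\proj v$ and $\Tr S_v=(\sum_is_i)^2\le d$.
Positivity of the partial transpose does not depend on the local bases, and in the Schmidt bases
\[
 S_v^\Gamma=\sum_is_i^2\proj{ii}+\sum_{i<j}s_is_j\big(\ket{ij}+\ket{ji}\big)\big(\bra{ij}+\bra{ji}\big)\ge0 .
\]
Summing over a spectral decomposition of $(\rho^\Gamma)_-$ gives an operator $S\ge(\rho^\Gamma)_-$ with $S^\Gamma\ge0$ and $\mu=\Tr S\le dN(\rho)$.
Hence $\sigma=(\rho+S^\Gamma)/(1+\mu)$ is a PPT state.
Since $\sigma^\Gamma-\rho^\Gamma=S-\mu\sigma^\Gamma$, we get $d_T(\rho,\sigma)\le\mu\le dN(\rho)$.

\emph{States approaching the bound.}
Let $A$ have the basis $\ket1,\dots,\ket d$ and let $B$ have the basis $\ket0,\ket1,\dots,\ket d$.
For $t\ge2$ put $h=(2d-3)t^2-1>0$ and define the unnormalized vectors
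\begin{align*}
 \ket\beta&=3t\ket0+\ket1, &
 \ket{\eta_i}&=\ket{i\beta}+\ket{1i}\quad(2\le i\le d),\\
 \ket\xi&=\big(3(d-1)t^2-1\big)\ket{10}+dt\ket{11}, &
 \ket w&=t\sum_{i=1}^d\ket{ii}-\ket{10}.
\end{align*}
Consider the state $\rho=R/\Tr R$, where
\[
 R=\frac1h\proj\xi+\sum_{i=2}^d\big(\proj{\eta_i}+\proj{ii}\big).
\]
With $\ket\Omega=\sum_{i=2}^d\ket{ii}$ we have
\[
 R^\Gamma=\frac1h\proj\xi+\sum_{i=2}^d\big(\proj{i\beta}+\proj{1i}+\proj{ii}\big)
 +\ket\Omega\bra{1\beta}+\ket{1\beta}\bra\Omega .
\]
The last two terms together have one negative eigenvalue and the other terms are positive.
Thus $R^\Gamma$ has at most one negative eigenvalue.
We have $\langle\xi|w\rangle=-h$, $\langle1\beta|w\rangle=-2t$, $\langle\Omega|w\rangle=(d-1)t$, and $\langle i\beta|w\rangle=\langle1i|w\rangle=0$ for $i\ge2$.
Therefore
\[
 R^\Gamma\ket w=-\ket\xi+t\ket\Omega-2t\ket\Omega+(d-1)t\ket{1\beta}=-\ket w .
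\]
It follows that $N(\rho)=1/\Tr R=-\bra{\hat w}\rho^\Gamma\ket{\hat w}$, where $\hat w=w/\|w\|$.

\emph{Their distance to PPT states.}
Let $\Pi$ project onto $\mathrm{span}\{\ket{ij}:1\le i,j\le d\}$, let $P_a$ project onto the antisymmetric part of this subspace, and let $\ket\Phi=d^{-1/2}\sum_{i=1}^d\ket{ii}$.
Set
\[
 H=2P_a^\Gamma+d\proj{\hat w}=\Pi-d\proj\Phi+d\proj{\hat w}.
\]
For every PPT state,
$\Tr H\sigma^\Gamma=2\Tr P_a\sigma+d\bra{\hat w}\sigma^\Gamma\ket{\hat w}\ge0$.
The projector $P_a$ annihilates $\ket\xi$, $\ket{\eta_i}$ and $\ket{ii}$, so $\Tr H\rho^\Gamma=-dN(\rho)$.

Write $\ket{\hat w}=\cos\theta\ket\Phi-\sin\theta\ket{10}$, where $\sin^2\theta=1/(dt^2+1)$.
On the plane spanned by $\ket\Phi$ and $\ket{10}$, the operator $H$ has trace $1$ and determinant $-d(d-1)\sin^2\theta$.
Its eigenvalues there are $(1\pm\ell)/2$, with $\ell=\sqrt{1+4d(d-1)\sin^2\theta}$.
On the orthogonal complement $H$ acts as $\Pi$, whose eigenvalues lie between these two.
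Equation~\eqref{eq:dual} now gives
\begin{equation}\label{eq:ratio}
 \frac{\Q(\rho)}{N(\rho)}\ge d\left(1+\frac{4d(d-1)}{dt^2+1}\right)^{-1/2},
\end{equation}
and the right-hand side tends to $d$ as $t\to\infty$.

\emph{Other dimensions.}
Both $N$ and $\Q$ are symmetric in the two parties.
They are also unchanged by local isometric embeddings, which are local channels with local left inverses.
A system with $d_A\ne d_B$ contains $d\otimes(d+1)$, up to exchanging the parties.
A system with $d_A=d_B\ge3$ contains $(d-1)\otimes d$.
For two qubits $\Q=N$, as recalled above.
\end{proof}

The choice $d=t=2$ gives a small counterexample to the conjecture of Ref.~\cite{GMPZ}.
It is the qubit--qutrit state
\begin{gather*}
 \rho=\frac{\proj\xi+3\proj\eta+3\proj{22}}{254},\\
 \ket\xi=11\ket{10}+4\ket{11},\qquad
 \ket\eta=6\ket{20}+\ket{21}+\ket{12},
\end{gather*}
for which $N(\rho)=3/254$ and $\Q(\rho)\ge\frac6{\sqrt{17}}N(\rho)>1.45\,N(\rho)$.
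Both quantities are continuous.
Hence the counterexamples include full-rank states and have positive volume in every system larger than two qubits.

\subsection{Relation to negativity in arbitrary dimension}

In the examples above both $N$ and $\Q$ tend to zero as $t$ grows.
One might therefore still hope that the two are always close in absolute terms, or at least that small negativity forces a small distance.
The next theorem rules this out.

\begin{theorem}\label{th:test}
For every $0<\eps\le1/3$ there are a state $\rho$ and a local test $T$ such that
\[
 N(\rho)\le\eps,\qquad \Tr T\rho\ge1-\eps,\qquad
 \Tr T\sigma\le\eps\quad\text{for all }\sigma\in\PPT .
\]
In particular, $\Q(\rho)\ge1-2\eps$.
The local dimensions satisfy $\log d_A=\log d_B=O(\log^8(1/\eps))$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}

The idea is as follows.
A random string of $m$ bits is cut in two, with the prefix given to $A$ and the suffix to $B$, and the position of the cut is in uniform superposition.
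Partial transposition shrinks the trace norm of the coherence between cuts $k$ and $l$ by a factor $2^{-|k-l|/2}$.
We add noise that removes the negativity of every such coherence except the one between the two extreme cuts, which leaves an exponentially small negativity.
A PPT state without noise for that last pair cannot have coherence between the extreme cuts.
It must then lose some coherence between neighbouring cuts, and local measurements detect this loss with a bias that is only polynomially small in $m$.
Polynomially many copies amplify the bias while the negativity remains small.

We can now describe everything that negativity says about $\Q$ when the dimension is unknown.

\begin{theorem}\label{th:range}
As $\omega$ ranges over all finite-dimensional bipartite states, the pairs $(N(\omega),\Q(\omega))$ form exactly the set
\[
 \{(0,0)\}\cup\{(x,y):x>0,\ x\le y<x+1\}.
\]
\end{theorem}

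\begin{proof}
We know that $\Q\ge N$, and $N=0$ implies $\Q=0$.
The maximally mixed state $\pi$ is PPT, and subtracting it strictly lowers every eigenvalue, so
\[
 \Q(\omega)\le d_T(\omega,\pi)=\Tr(\omega^\Gamma-\pi)_+<\Tr(\omega^\Gamma)_+=N(\omega)+1 .
\]
Thus no other pair occurs.

Conversely, fix $x>0$ and $x\le y<x+1$, and choose an integer $K\ge2x+1$.
For $0\le r\le1-1/K$, the negativity of $\sqrt{1-r}\,\ket{11}+\sqrt{r/(K-1)}\sum_{i=2}^K\ket{ii}$ increases strictly and continuously from $0$ to $(K-1)/2$.
Let $\psi_\nu$ be the state in this family with negativity $\nu$.
Take $\rho$ and $T$ from Theorem~\ref{th:test} with $\eps<x$, and for $0\le s\le1$ define
\[
 \rho_s=(1-s)\pi+s\rho,\qquad
 \nu(s)=\frac{x-N(\rho_s)}{1+2N(\rho_s)},\qquad
 \omega_s=\rho_s\otimes\psi_{\nu(s)} .
\]
Convexity gives $N(\rho_s)\le\eps$, so $0<\nu(s)\le x$.
The path $\omega_s$ is continuous, and $N(\omega_s)=x$ along all of it.

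At one end, $x\le\Q(\omega_0)\le\Q(\psi_x)=x$, because $\pi$ can be appended locally.
At the other end, let $P$ project onto the support of $(\psi_{\nu(1)}^\Gamma)_+$ and put $H=T^\Gamma\otimes P$, so that $0\le H\le\id$.
Then $\Tr H\omega_1^\Gamma\ge(1-\eps)(1+\nu(1))$.
If $\sigma$ is PPT, so is its marginal on the first pair of systems, and hence
$\Tr H\sigma^\Gamma\le\Tr(T^\Gamma\otimes\id)\sigma^\Gamma\le\eps$.
By Eq.~\eqref{eq:dual},
\[
 \Q(\omega_1)\ge(1-\eps)\Big(1+\frac{x-\eps}{1+2\eps}\Big)-\eps ,
\]
which exceeds $y$ if $\eps$ is small enough.
By continuity, $\Q(\omega_s)=y$ for some $s$.
\end{proof}

\section{Hierarchy of correlations in pure states}

For pure states $\Q=N$, so negativity remains comparable to the other quantifiers built from $d_T$.
Let $\ket\psi=\sum_is_i\ket{ii}$ with $s_1\ge s_2\ge\dots\ge0$.
Following Ref.~\cite{GMPZ}, the total correlation $I_T(\psi)$ is the partial transpose distance from $\psi$ to the set of product states.
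The classical correlation $C_T(\psi)$ is the distance from $\sum_is_i^2\proj{ii}$ to the same set.
Define numbers $u_i\ge0$ by
\[
 u_1+\dots+u_k=\min\{1,\,s_1+\dots+s_k\}\qquad\text{for all }k .
\]
In this notation, Theorems~5 and~6 of Ref.~\cite{GMPZ} state that
\begin{equation}\label{eq:known}
 C_T(\psi)=1-\sum_iu_i^2,\qquad I_T(\psi)\le N(\psi)+\tfrac12C_T(\psi).
\end{equation}
Equality was proved there for maximally entangled states.
The difficulty in general is that the product states do not form a convex set, and a competing product state need not be diagonal in the Schmidt basis.
We avoid it by working in a basis adapted to the competitor.

\begin{theorem}\label{th:pure}
Every pure state satisfies
\[
 I_T(\psi)=N(\psi)+\tfrac12C_T(\psi)=\frac12\Big[\Big(\sum_is_i\Big)^2-\sum_iu_i^2\Big].
\]
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:known} and $1+2N(\psi)=(\sum_is_i)^2$, only the lower bound on $I_T$ is needed.
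Enlarging a local space can only lower $I_T$, so we may assume $d_A=d_B$.
By local unitary invariance we take the Schmidt bases to be computational.
Then $\psi^\Gamma=(S\otimes S)F$, where $S=\sum_is_i\proj i$ and $F$ is the swap operator.

Let $\chi$ be any product state.
Then $\chi^\Gamma=\alpha\otimes\beta$ for some states $\alpha$ and $\beta$.
Let $\{e_i\}$ be an orthonormal eigenbasis of $\alpha$ with eigenvalues $a_i$, and put $b_i=\bra{e_i}\beta\ket{e_i}$ and $c_i=\bra{e_i}S\ket{e_i}$.
Define
\[
 L=\{i:a_ib_i>c_i^2\},\qquad H=F-\sum_{i\in L}\proj{e_ie_i}.
\]
The vectors $\ket{e_ie_i}$ are orthonormal and fixed by $F$, so $\|H\|_\infty\le1$.
Using $\Tr F(\alpha\otimes\beta)=\sum_ia_ib_i$, we find
\[
 \Tr H\psi^\Gamma=(\Tr S)^2-\sum_{i\in L}c_i^2,\qquad
 \Tr H\chi^\Gamma=\sum_{i\notin L}a_ib_i .
\]
Consequently
\[
 2d_T(\psi,\chi)\ge(\Tr S)^2-\sum_iv_i^2,\qquad v_i=\min\{\sqrt{a_ib_i},\,c_i\}.
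\]

It remains to show that $\sum_iv_i^2\le\sum_iu_i^2$.
Order the basis so that $v_1\ge v_2\ge\dots$.
The Cauchy--Schwarz inequality gives $\sum_iv_i\le1$.
Any $k$ diagonal entries of a Hermitian matrix sum to at most the sum of its $k$ largest eigenvalues~\cite{Bhatia}, so $\sum_{i\le k}v_i\le\sum_{i\le k}c_i\le\sum_{i\le k}s_i$.
Hence $\Delta_k=\sum_{i\le k}(u_i-v_i)\ge0$ for all $k$.
Summation by parts, with $v_{d_A+1}=0$, gives
\[
 \sum_i(u_i^2-v_i^2)\ge2\sum_iv_i(u_i-v_i)=2\sum_k(v_k-v_{k+1})\Delta_k\ge0 .\qedhere
\]
\end{proof}

\section{Application to other distances}

Since $d_T$ does not reproduce negativity, it is natural to look for a distance that does.
The test in Theorem~\ref{th:test} is local, and this excludes every candidate with the usual monotonicity property.
Neither symmetry, nor continuity, nor the triangle inequality is needed.

\begin{theorem}\label{th:nogo}
Let $D$ assign a value in $[0,\infty]$ to each pair of states of each finite-dimensional bipartite system.
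Suppose that $D(\rho,\sigma)>0$ for $\rho\ne\sigma$, and that $D$ does not increase when the same LOCC channel is applied to both arguments.
Then there is a constant $c>0$ such that
\[
 \inf_{\sigma\in\PPT}D(\rho,\sigma)\ge c
\]
for some states $\rho$ of arbitrarily small negativity.
Hence this infimum is not equal to $f(N)$, or even bounded above by it, for any dimension-independent function with $f(x)\to0$ as $x\to0$.
\end{theorem}

\begin{proof}
Let $\tau_p=\big(p\proj1+(1-p)\proj0\big)\otimes\proj0$ and $c=D(\tau_{2/3},\tau_{1/3})>0$.
Take $\rho$ and $T$ from Theorem~\ref{th:test}, for any $\eps\le1/3$, and let $\sigma$ be PPT.
Performing the test and recording its result at $A$ is an LOCC channel.
It maps $(\rho,\sigma)$ to $(\tau_p,\tau_q)$ with $p\ge2/3$ and $q\le1/3$.

The affine function $g$ with $g(p)=2/3$ and $g(q)=1/3$ has slope in $(0,1]$.
Thus $g(0)\ge1/3-q\ge0$ and $g(1)\le2/3+(1-p)\le1$, so $\tau_r\mapsto\tau_{g(r)}$ is realized by a classical channel at $A$.
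Applying both channels gives $D(\rho,\sigma)\ge c$.
\end{proof}

The theorem covers both negativity and logarithmic negativity.
It also holds if $\PPT$ is replaced by a subset, such as the separable states.

\section{Conclusions}

Negativity equals the partial transpose distance to PPT states on the whole state space only for two qubits.
In larger systems the two can differ by a factor approaching the smaller local dimension, or by an amount approaching one, and neither limit can be exceeded.
No other LOCC-contractive distance turns negativity into a distance to PPT states.
The hierarchy of Ref.~\cite{GMPZ} is still well defined, but for general mixed states its entanglement quantifier is the semidefinite program $\Q$, for which negativity is only a lower bound.
For pure states, Theorem~\ref{th:pure} supplies the missing closed form of the total correlation.

Two quantitative questions are left open.
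For $d_A=d_B=d\ge3$, we have only located the optimal factor of Theorem~\ref{th:ratio} in the interval $[d-1,d]$.
In Theorem~\ref{th:test}, the local dimension must be at least $(1-2\eps)/\eps$ by Theorem~\ref{th:ratio}, whereas our construction is quasi-polynomial in $1/\eps$.

\appendix

\section{Proof of Theorem~\ref{th:test}}\label{app:test}

We construct a state of exponentially small negativity, find a witness for it, show that the witness can be measured locally, and then take many copies.

Fix $m\ge2$.
Each party has an orthonormal basis labelled by the binary strings of length at most $m$, including the empty string $\varnothing$.
We write $|u|$ for the length of $u$ and $uv$ for concatenation, and a comma separates the two parties.
For $0\le k,l\le m$, let $P_k$ project onto the strings of length $k$ at $A$, and let $P'_l$ project onto the strings of length $m-l$ at $B$.
The projectors $\Pi_{kl}=P_k\otimes P'_l$ are mutually orthogonal and invariant under $\Gamma$.
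Cutting a string after position $k$ defines an isometry
\[
 J_k=\sum_{x\in\{0,1\}^m}\ket{x_1\dots x_k,\;x_{k+1}\dots x_m}\bra x ,
\]
and we have $J_kJ_k^\dagger=\Pi_{kk}$ and $J_k^\dagger J_l=\delta_{kl}\id$.

For a pair $k<l$, the strings in the following sums have lengths $|u|=k$, $|v|=m-l$ and $|y|=|z|=l-k$.
Put
\[
 \ket{\Omega_{uv}}=\sum_y\ket{uy,yv},\qquad
 F_{kl}=\sum_{u,v,y,z}\ket{uy,zv}\bra{uz,yv}.
\]
The operator $F_{kl}$ acts on the range of $\Pi_{lk}$ by swapping $y$ and $z$.
Hence $-\Pi_{lk}\le F_{kl}\le\Pi_{lk}$ and $\Tr F_{kl}=2^m$.
From $J_kJ_l^\dagger=\sum_{u,v,y}\ket{u,yv}\bra{uy,v}$ and the definitions we read off
\begin{equation}\label{eq:pt}
 (J_kJ_l^\dagger)^\Gamma=\sum_{u,v}\ket{u,v}\bra{\Omega_{uv}},\qquad
 F_{kl}^\Gamma=\sum_{u,v}\proj{\Omega_{uv}},\qquad
 \Pi_{kl}=\sum_{u,v}\proj{u,v}.
\end{equation}
The noise associated with the pair is
\[
 S_{kl}=q\,\Pi_{kl}+q^{-1}(\Pi_{lk}+F_{kl})\ge0,\qquad q=2^{l-k}.
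\]
With $J=\sum_{k=0}^mJ_k$, define the state
\begin{equation}\label{eq:state}
 \rho_m=\frac1{2^mZ}\Bigg(JJ^\dagger+\sum_{\substack{k<l\\(k,l)\ne(0,m)}}S_{kl}\Bigg),
\end{equation}
where $Z$ normalizes the trace.

\begin{lemma}\label{lem:neg}
We have $1\le Z\le3m^2$ and $N(\rho_m)=2^{-m/2}/Z$.
\end{lemma}

\begin{proof}
Since $\Tr\Pi_{kl}=2^m/q$ and $\Tr\Pi_{lk}=2^mq$, we get $\Tr S_{kl}=2^m(2+1/q)\le\frac52\,2^m$.
Also $\Tr JJ^\dagger=2^m(m+1)$.
Thus $1\le Z\le m+1+\frac54m(m+1)\le3m^2$ for $m\ge2$.

Expand $JJ^\dagger=\sum_k\Pi_{kk}+\sum_{k<l}(J_kJ_l^\dagger+J_lJ_k^\dagger)$.
By Eq.~\eqref{eq:pt}, each pair $(k,l)\ne(0,m)$ contributes to $2^mZ\rho_m^\Gamma$ the operator
\[
 (J_kJ_l^\dagger+J_lJ_k^\dagger+S_{kl})^\Gamma
 =\frac1q\Pi_{lk}+\frac1q\sum_{u,v}\big(q\ket{u,v}+\ket{\Omega_{uv}}\big)\big(q\bra{u,v}+\bra{\Omega_{uv}}\big)\ge0 .
\]
The pair $(0,m)$ contributes $\ket{\varnothing,\varnothing}\bra{\Omega_{\varnothing\varnothing}}$ plus its adjoint.
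This operator has nonzero eigenvalues $\pm2^{m/2}$.
It is supported in the range of $\Pi_{0m}+\Pi_{m0}$, which is orthogonal to all the other terms.
\end{proof}

Our witness is
\[
 W=m\sum_{k=0}^{m-1}(J_k-J_{k+1})(J_k-J_{k+1})^\dagger-(P_0-P_m)\otimes(P'_0-P'_m).
\]
The product in the last term equals $\Pi_{00}+\Pi_{mm}-\Pi_{0m}-\Pi_{m0}$.

\begin{lemma}\label{lem:wit}
We have $\Tr W\rho_m=-2/Z$, whereas $\Tr W\sigma\ge0$ for every PPT state $\sigma$.
\end{lemma}

\begin{proof}
The operator $(J_k-J_{k+1})^\dagger$ annihilates $J$ and every noise term in Eq.~\eqref{eq:state}.
Moreover, $\rho_m$ has weight $1/Z$ on each of $\Pi_{00}$ and $\Pi_{mm}$, and no weight on $\Pi_{0m}$ or $\Pi_{m0}$.
This proves the first claim.

For any $m$ operators $X_k$, the Cauchy--Schwarz inequality gives $m\sum_kX_kX_k^\dagger\ge(\sum_kX_k)(\sum_kX_k)^\dagger$.
With $X_k=J_k-J_{k+1}$ the sum telescopes to $J_0-J_m$.
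Using also $\Pi_{m0}\ge F_{0m}$, we obtain
\begin{align*}
 W&\ge\Pi_{0m}+\Pi_{m0}-J_0J_m^\dagger-J_mJ_0^\dagger\\
  &\ge\Pi_{0m}+F_{0m}-J_0J_m^\dagger-J_mJ_0^\dagger
  =\big(\proj\phi\big)^\Gamma ,
\end{align*}
where $\ket\phi=\ket{\varnothing,\varnothing}-\ket{\Omega_{\varnothing\varnothing}}$ and the last step is Eq.~\eqref{eq:pt}.
Therefore $\Tr W\sigma\ge\bra\phi\sigma^\Gamma\ket\phi\ge0$.
\end{proof}

\begin{lemma}\label{lem:local}
There is a local test with outcomes $\pm1$ whose effects are $M_\pm=\frac12\big(\id\pm\frac{W}{11m}\big)$.
\end{lemma}

\begin{proof}
Say that an operator has cost at most $c$ if it equals $c\,\mathbb E[X\otimes Y]$ for a random pair $(X,Y)$ of Hermitian operators of norm at most one.
Cost is subadditive and is unaffected by a change of sign.
Let $r_0,\dots,r_m$ be independent uniform signs.

For any set $L\subseteq\{0,\dots,m\}$,
\[
 \sum_{k\in L}\Pi_{kk}=\mathbb E\Big[\sum_{k\in L}r_kP_k\otimes\sum_{l\in L}r_lP'_l\Big]
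\]
has cost at most $1$.
For $b\in\{0,1\}$, define the partial isometries
\[
 E_b=\sum_{|u|<m}r_{|u|}\ket u\bra{ub},\qquad
 G_b=\sum_{|v|<m}r_{m-1-|v|}\ket{bv}\bra v .
\]
Averaging $E_b\otimes G_b$ over the signs keeps the terms with $|u|+|v|=m-1$, so
\[
 \sum_{k=0}^{m-1}J_kJ_{k+1}^\dagger=\sum_b\mathbb E[E_b\otimes G_b].
\]
If $E=E'+iE''$ and $G=G'+iG''$ are contractions written in terms of Hermitian operators, then $E',E'',G',G''$ are contractions too, and
\[
 E\otimes G+E^\dagger\otimes G^\dagger=2(E'\otimes G'-E''\otimes G'')
\]
has cost at most $4$.
It follows that
\[
 \sum_{k=0}^{m-1}(J_k-J_{k+1})(J_k-J_{k+1})^\dagger
 =\sum_{k=0}^{m-1}\Pi_{kk}+\sum_{k=1}^m\Pi_{kk}-\sum_{k=0}^{m-1}\big(J_kJ_{k+1}^\dagger+J_{k+1}J_k^\dagger\big)
\]
has cost at most $1+1+8$.
Thus $W$ has cost at most $10m+1\le11m$.

Write $W/(11m)=\mathbb E[X\otimes Y]$.
The parties sample $(X,Y)$, perform the measurements $\frac12(\id\pm X)$ and $\frac12(\id\pm Y)$, and output the product of the two signs.
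The resulting effects are $\frac12(\id\pm\mathbb E[X\otimes Y])=M_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Set $\gamma=2/(33m^3)$ and $n=2178\,m^7$, so that $n\gamma^2/8=m$.
Let $\rho=\rho_m^{\otimes n}$.
The test $T$ applies the measurement of Lemma~\ref{lem:local} to each of the $n$ pairs of systems, obtains $z_1,\dots,z_n\in\{\pm1\}$, and accepts if $\sum_jz_j\le-n\gamma/2$.
This is a local test.

On the state $\rho$ the outcomes are independent.
By Lemmas~\ref{lem:neg} and~\ref{lem:wit}, each has mean $-2/(11mZ)\le-\gamma$.
Hoeffding's inequality~\cite{Hoeffding} says that a sum of $n$ independent signs exceeds its mean by $a>0$ or more with probability at most $e^{-a^2/(2n)}$.
With $a=n\gamma/2$ this gives $\Tr T\rho\ge1-e^{-m}$.

Now let $\sigma$ be any PPT state of the whole system, with arbitrary correlations between the $n$ pairs.
Given $z_1,\dots,z_{j-1}$, the state of pair $j$ is proportional to $\Tr_{\ne j}(M\sigma)$.
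Here $M=M_{z_1}\otimes\dots\otimes M_{z_{j-1}}\otimes\id$, and the trace is over all other pairs.
The operator $M$ is separable and acts trivially on pair $j$, so
\[
 \big(\Tr_{\ne j}M\sigma\big)^\Gamma=\Tr_{\ne j}\big(M^\Gamma\sigma^\Gamma\big)\ge0 .
\]
The conditional state is therefore PPT, and by Lemma~\ref{lem:wit} the conditional mean $\mu_j$ of $z_j$ is nonnegative.
For $\lambda>0$ we get
\[
 \mathbb E\big[e^{-\lambda z_j}\,\big|\,z_1,\dots,z_{j-1}\big]=\cosh\lambda-\mu_j\sinh\lambda\le e^{\lambda^2/2}.
\]
Iterating this bound and applying Markov's inequality with $\lambda=\gamma/2$ yields
\[
 \Tr T\sigma\le e^{-\lambda n\gamma/2+n\lambda^2/2}=e^{-m}.
\]

Finally, Lemma~\ref{lem:neg} gives
\[
 1+2N(\rho)=\big(1+2N(\rho_m)\big)^n\le\exp\big(4356\,m^7\,2^{-m/2}\big).
\]
Hence some $m=O(\log(1/\eps))$ makes both $e^{-m}$ and $N(\rho)$ at most $\eps$.
The local dimension is $(2^{m+1}-1)^n$, whose logarithm is $O(m^8)$.
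Equation~\eqref{eq:dual} with $H=T^\Gamma$ and $\ell=1$ gives $\Q(\rho)\ge1-2\eps$.
\end{proof}

\end{document}
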